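\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}
\DeclareMathOperator{\capa}{cap}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\GG}{\mathscr{G}_{\geq1}}
\newcommand{\Cp}{\mathscr{C}_\varphi}
\newcommand{\Ti}{\mathbb{T}^\infty}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Compact composition operators of positive characteristic]{A capacity for Dirichlet series and compact composition operators of positive characteristic}
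\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the compact composition operators of positive characteristic on the Hardy space $\HH^2$ of Dirichlet series, the case left open by Brevig and Perfekt. Compactness holds if and only if the Nevanlinna counting functions of the vertical limits of the symbol satisfy Shapiro's decay condition in a certain capacity on the infinite torus. The criterion becomes explicit for symbols supported on finitely many primes and for finitely valent symbols of characteristic one. The uniform decay condition is not necessary, even for two primes, which answers a question of Bayart. We also prove that compactness on $\HH^p$ implies compactness on $\HH^q$ precisely when $q/p$ is an integer.
\end{abstract}

\maketitle

\section{Introduction}
A Dirichlet series $f(s)=\sum_{n\geq1}a_nn^{-s}$ belongs to the Hardy space $\HH^2$ when $\|f\|^2=\sum_{n\geq1}|a_n|^2$ is finite. Write $\CC_\theta=\{s:\mre s>\theta\}$. Gordon and Hedenmalm \cite{GH99} showed that $\Cp f=f\circ\varphi$ is bounded on $\HH^2$ exactly when
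\[\varphi(s)=c_0s+\psi(s),\qquad \psi(s)=\sum_{n=1}^\infty c_nn^{-s},\]
where the \emph{characteristic} $c_0$ is an integer, $\psi$ converges uniformly in $\CC_\eps$ for all $\eps>0$, and one of the following holds:
\begin{enumerate}
\item[(a)] $c_0=0$ and $\psi(\CC_0)\subseteq\CC_{1/2}$;
\item[(b)] $c_0\geq1$ and $\mre\psi\geq0$ in $\CC_0$.
\end{enumerate}
Brevig and Perfekt \cite[Thm.~1.4]{BP21} characterized compactness in case (a) by the decay of a mean counting function, and posed case (b) as \cite[Prob.~3]{BP21}. This paper treats case (b), whose symbols form the class $\GG$.

Earlier work has centered on the counting function $N_\varphi(w)=\sum_{\varphi(s)=w}\mre s$, where $s$ runs over $\CC_0$, and on the following analogue of Shapiro's condition \cite{Shapiro87}:
\begin{equation}\label{eq:shapiro}
N_\varphi(w)=o(\mre w)\qquad\text{as }\mre w\to0^+,\text{ uniformly in }\mim w.
\end{equation}
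Bayart proved that \eqref{eq:shapiro} implies compactness, first for bounded $\mim\psi$ \cite{Bayart03} and later in general \cite{Bayart21}. Necessity is known when $\psi$ is supported on one prime \cite{BP22}, and when $\psi$ is supported on finitely many primes and $\varphi$ is finitely valent \cite{Bailleul15}. Polynomials $\psi$ are treated in \cite{BB17}. Bayart \cite[Question~3.6]{Bayart21} asked whether \eqref{eq:shapiro} is necessary whenever $\psi$ is supported on finitely many primes.

The best necessary condition known for general symbols involves vertical limits. We view the points of the infinite torus $\Ti$, with Haar measure $m$, as completely multiplicative functions $\chi$ on the positive integers, and set
\[f_\chi(s)=\sum_{n=1}^\infty a_n\chi(n)n^{-s},\qquad f^*(\chi)=\lim_{\sigma\to0^+}f_\chi(\sigma),\qquad\varphi_\chi(s)=c_0s+\psi_\chi(s).\]
Kouroupis \cite{Kouroupis} proved that compactness forces $N_{\varphi_\chi}(\sigma)/\sigma\to0$ in $L^1(\Ti)$, and an example of Bayart presented there shows that the converse fails. Condition \eqref{eq:shapiro} says that the same functions tend to $0$ uniformly. The correct mode of convergence lies strictly between these two.

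\begin{definition}
Fix $c_0\geq1$. For $\sigma>0$, put $\|f\|_{[\sigma]}^2=\|f\|^2+\sigma^2\|f'\|^2$. The \emph{capacity at scale $\sigma$} of a bounded measurable function $u\geq0$ on $\Ti$ is
\[\capa_\sigma(u)=\sup_{\|f\|_{[\sigma]}\leq1}\int_{\Ti}|f^*(\chi^{c_0})|^2u(\chi)\,dm(\chi).\]
The capacity of a set is that of its indicator function.
\end{definition}

Thus $\capa_\sigma(E)$ measures how much of its mass a Dirichlet polynomial of length about $e^{1/\sigma}$ can place on $E$. It depends on the symbol only through $c_0$. We also need the function
\begin{equation}\label{eq:B}
B_\sigma(\chi)=\frac{c_0\sigma}{\pi}\int_{\RR}\frac{dt}{|\varphi_\chi(it)+\sigma|^2},
\end{equation}
whose counterpart in the disc appears in the work of Cima and Matheson \cite{CM97}.

\begin{theorem}\label{thm:main}
For every $\varphi\in\GG$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Cp$ is compact on $\HH^2$.
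\item[(ii)] $\capa_\sigma\{\chi:N_{\varphi_\chi}(\sigma)>\eps\sigma\}\to0$ as $\sigma\to0^+$, for every $\eps>0$.
\item[(iii)] $\capa_\sigma(B_\sigma)\to0$ as $\sigma\to0^+$.
\end{enumerate}
\end{theorem}

Together with \cite{BP21}, this covers all bounded composition operators on $\HH^2$. Since $m(E)\leq\capa_\sigma(E)$, it contains the theorem of Kouroupis as well as that of Bayart.

The capacity is defined by an extremal problem, and we have no geometric formula for it in general. The next two theorems remove it for large classes of symbols. Given a finite set of primes $\mathbb P$, a \emph{$\sigma$-cube} is a set $\{\chi:\chi(\ell)\in I_\ell\text{ for }\ell\in\mathbb P\}$, where the $I_\ell\subset\mathbb T$ are arcs of length $\sigma$.

\begin{theorem}\label{thm:finite}
Let $\varphi\in\GG$, with $\psi$ supported on a finite set of primes. Then $\Cp$ is compact on $\HH^2$ if and only if
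\[\lim_{\sigma\to0^+}\sup_Q\frac1{m(Q)}\int_Q\frac{N_{\varphi_\chi}(\sigma)}{\sigma}\,dm(\chi)=0,\]
where $Q$ runs over the $\sigma$-cubes.
\end{theorem}

For infinitely many primes there is a test in terms of coefficients. Let $A_N$ be the $N\times N$ matrix whose $(k,n)$ entry is $c_{k/n}(k/n)^{-1/\log N}$ if $n\mid k$ and $0$ otherwise. Let $\Lambda_N$ be the smallest eigenvalue of $(A_N+A_N^*)/2$.

\begin{theorem}\label{thm:matrix}
Let $\varphi\in\GG$ with $c_0=1$. If $\Cp$ is compact on $\HH^2$, then $\Lambda_N\log N\to\infty$. The converse holds if $\varphi$ is finitely valent or if $\psi'$ is bounded in $\CC_0$.
\end{theorem}

\begin{corollary}\label{cor:zeta}
Let $\beta>1$ and $c_0\geq1$. The symbol
\[\varphi(s)=c_0s+\zeta(\beta)-\zeta(\beta+s)\]
generates a compact operator on $\HH^2$ if and only if $\beta<2$ or $c_0\geq2$.
\end{corollary}

These symbols are analytic across the imaginary axis and fix the boundary point $0$. Hence they all violate \eqref{eq:shapiro}. In the disc, such behavior rules out compactness.

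One might hope that the sets in Theorem~\ref{thm:main} are special enough for a simpler general criterion to exist. The next result shows that their shape transversal to the Kronecker flow is arbitrary. Put $e_t(n)=n^{-it}$, and call $\{\chi e_t:|t|\leq1\}$ a \emph{segment}.

\begin{theorem}\label{thm:universal}
Let $v\colon\Ti\to[0,1]$ be upper semi-continuous, and suppose that each set $\{v<\sigma\}$ is a union of segments. For every $c_0\geq1$ there is $\varphi\in\GG$ of characteristic $c_0$ with $\mre\psi^*=v$ almost everywhere. For any such symbol, $\Cp$ is compact on $\HH^2$ if and only if $\capa_\sigma\{v<\sigma\}\to0$ as $\sigma\to0^+$.
\end{theorem}

This gives a negative answer to Bayart's question.

\begin{corollary}\label{cor:two}
For every $c_0\geq1$ there is $\varphi\in\GG$ of characteristic $c_0$, with $\psi$ supported on the primes $2$ and $3$, such that $\Cp$ is compact on $\HH^2$ and \eqref{eq:shapiro} fails.
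\end{corollary}

Finally, in contrast to the disc, no criterion can be independent of the exponent.

\begin{theorem}\label{thm:exponent}
Let $1\leq p,q<\infty$. If $q/p$ is an integer and $\varphi\in\GG$, then compactness of $\Cp$ on $\HH^p$ implies compactness on $\HH^q$. If $q/p$ is not an integer, there is $\varphi\in\GG$ with $c_0=1$ such that $\Cp$ is compact on $\HH^p$ but not on $\HH^q$.
\end{theorem}

An arithmetic dependence on the exponent has also been found for Volterra operators, by Li and Wang \cite{LW26}.

\subsection*{Organization}
Section~\ref{sec:prelim} contains the basic estimates and a Stanton formula. Theorems~\ref{thm:main} and \ref{thm:finite} are proved in Section~\ref{sec:compact}, Theorem~\ref{thm:matrix} in Section~\ref{sec:matrix}, Theorem~\ref{thm:universal} in Section~\ref{sec:prescribe}, and Theorem~\ref{thm:exponent} in Section~\ref{sec:exponent}. Section~\ref{sec:further} lists what remains open.

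\section{Preliminaries and a Stanton formula}\label{sec:prelim}
Throughout, $\varphi\in\GG$, the letter $\ell$ denotes a prime, and integrals against $m$ are over $\Ti$ unless otherwise indicated. We write $X\ll Y$ for $X\leq CY$. The Dirichlet polynomials $\sum_{n\leq N}a_nn^{-s}$ form the space $\PP_N$. For $1\leq p<\infty$, the space $\HH^p$ is the completion of the Dirichlet polynomials in the norm $\|f\|_p=\|f^*\|_{L^p(\Ti)}$.

We use the following standard facts \cite{Bayart02,GH99,HLS97}. The function $\psi_\chi(s)$ is continuous on $\Ti\times\CC_0$, is bounded on $\Ti\times\CC_\eps$, and has non-negative real part. The orbit $\{e_t\}$ is dense in $\Ti$. The operator $\Cp$ is a contraction on $\HH^p$, and $(\Cp f)_\chi=f_{\chi^{c_0}}\circ\varphi_\chi$. Note that
\begin{equation}\label{eq:flow}
\varphi_{\chi e_t}(s)=\varphi_\chi(s+it)-ic_0t,\qquad N_{\varphi_{\chi e_t}}(w)=N_{\varphi_\chi}(w+ic_0t).
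\end{equation}
By Hurwitz's theorem, $N_{\varphi_\chi}(w)$ is lower semi-continuous in $(\chi,w)$. By Fatou's theorem, for each $\chi$, almost every $t$ and every Dirichlet polynomial $f$,
\begin{equation}\label{eq:boundary}
\varphi_\chi(it)=ic_0t+\psi^*(\chi e_t),\qquad(\Cp f)^*(\chi e_t)=f_{\chi^{c_0}}(\varphi_\chi(it)).
\end{equation}

Call a bounded sequence in $\HH^p$ \emph{null} if each coefficient tends to $0$. Each coefficient of $\Cp f$ depends on finitely many coefficients of $f$. By a diagonal argument, $\Cp$ is therefore compact on $\HH^p$ if and only if $\|\Cp f_j\|_p\to0$ for all null sequences.

M.~Riesz's interpolation formula expresses the derivative of $P\in\PP_N$ as a combination of vertical translates of $P$, with total mass $\log N$. This gives the first inequality below, and Taylor's formula then gives the second:
\begin{equation}\label{eq:bernstein}
\|P'\|_p\leq(\log N)\|P\|_p,\qquad\|P(\cdot-a)\|_p\leq N^a\|P\|_p\quad(a>0).
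\end{equation}
For $\sigma,K>0$ we also have the decomposition
\begin{equation}\label{eq:trunc}
f(\cdot+\sigma)=P+h,\qquad P\in\PP_{e^{K/\sigma}},\qquad\|h\|_p\leq(1+K)e^{-K}\|f\|_p.
\end{equation}
To see this, define $r$ on $[0,\infty)$ by replacing $e^{-\sigma x}$ on $[0,K/\sigma]$ with its tangent line at $K/\sigma$. By P\'olya's criterion, $r(|x|)$ is the Fourier transform of a positive measure of mass $(1+K)e^{-K}$. Take $h(s)=\sum a_nr(\log n)n^{-s}$. It follows that $\|f_j(\cdot+\sigma)\|_p\to0$ for null sequences.

The capacity is monotone, sublinear and invariant under translations of $\Ti$. For $0\leq u\leq1$ and $L\geq1$, the definition gives
\begin{gather}
\eps\capa_\sigma\{u>\eps\}\leq\capa_\sigma(u)\leq\eps+\capa_\sigma\{u>\eps\},\label{eq:levels}\\
\capa_\sigma(u)\leq L^2\capa_{L\sigma}(u).\label{eq:scale}
\end{gather}
Splitting $f$ at $n=e^{K/\sigma}$, we also obtain
\begin{equation}\label{eq:poly}
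\capa_\sigma(u)\leq\frac2{K^2}+2\sup\Big\{\int|P^*(\chi^{c_0})|^2u\,dm:P\in\PP_{e^{K/\sigma}},\ \|P\|=1\Big\}.
\end{equation}

\begin{lemma}\label{lem:clark}
For $\chi\in\Ti$ and $\sigma>0$, the measure
\[d\mu_{\chi,\sigma}(t)=\frac{c_0}\pi\mre\frac1{\varphi_\chi(it)+\sigma}\,dt\]
has mass $1$. If $\sigma\leq1\leq R$, then $\mu_{\chi,\sigma}\{|t|>R\}\leq C/R$ with $C=C(\varphi)$. Moreover,
\begin{equation}\label{eq:NB}
\frac{c_0N_{\varphi_\chi}(\sigma)}\sigma\leq B_\sigma(\chi)=\int_\RR\frac{\sigma}{\sigma+\mre\varphi_\chi(it)}\,d\mu_{\chi,\sigma}(t)\leq1.
\end{equation}
\end{lemma}

\begin{proof}
The function $1/(\varphi_\chi+\sigma)$ is bounded in $\CC_0$, so Poisson's formula gives
\[\int_\RR\frac{R^2}{R^2+t^2}\,d\mu_{\chi,\sigma}(t)=\mre\frac{c_0R}{c_0R+\psi_\chi(R)+\sigma}=1+O\Big(\frac{1+\sigma}R\Big).\]
This proves the first two claims. The equality in \eqref{eq:NB} is immediate from \eqref{eq:B}. The canonical factorization of $b=(\varphi_\chi-\sigma)/(\varphi_\chi+\sigma)$ yields, for large $x$,
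\[-\log|b(x)|\geq\sum_{b(s)=0}\log\Big|\frac{x+\bar s}{x-s}\Big|-\frac1\pi\int_\RR\frac{x\log|b(it)|}{x^2+t^2}\,dt.\]
Multiply by $x$, let $x\to\infty$, and use Fatou's lemma and $-\log|b|\geq(1-|b|^2)/2$. We get
\[\frac{2\sigma}{c_0}\geq2N_{\varphi_\chi}(\sigma)+\frac1\pi\int_\RR\frac{2\sigma\mre\varphi_\chi(it)}{|\varphi_\chi(it)+\sigma|^2}\,dt=2N_{\varphi_\chi}(\sigma)+\frac{2\sigma}{c_0}\big(1-B_\sigma(\chi)\big).\qedhere\]
\end{proof}

Stanton formulas with restricted counting functions appear in \cite{Bayart21,BP22,Kouroupis}. Averaging along the flow removes the restriction; Kouroupis \cite{Kouroupis} used this device for the integral of $N_{\varphi_\chi}$ over $\Ti$.

\begin{lemma}\label{lem:stanton}
For every Dirichlet polynomial $f$,
\[\|\Cp f\|^2=|a_1|^2+4c_0\int_0^\infty\!\int|f'_{\chi^{c_0}}(\sigma)|^2N_{\varphi_\chi}(\sigma)\,dm(\chi)\,d\sigma.\]
\end{lemma}

\begin{proof}
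Let $g=\Cp f$. By Parseval's formula, $\|g\|^2=|a_1|^2+4I$, where
\[I=\int_0^\infty\!\int|g_\chi'(\sigma)|^2\,dm(\chi)\,\sigma\,d\sigma.\]
Insert the factor $1=c_0\int_\RR\mathbf 1_{[0,1]}(c_0t+\mim\psi_\chi(\sigma))\,dt$ and replace $\chi$ by $\chi e_t$. Then change variables by $w=\varphi_\chi(s)$. This gives
\begin{align*}
I&=c_0\int\!\int_{\CC_0}|g_\chi'(s)|^2\,\mathbf 1_{[0,1]}(\mim\varphi_\chi(s))\mre s\,dA(s)\,dm(\chi)\\
&=c_0\int_0^1\!\int_0^\infty\!\int|f'_{\chi^{c_0}}(\sigma+i\tau)|^2N_{\varphi_\chi}(\sigma+i\tau)\,dm(\chi)\,d\sigma\,d\tau.
\end{align*}
By \eqref{eq:flow}, the innermost integral does not depend on $\tau$.
\end{proof}

\section{Compact composition operators}\label{sec:compact}
Reproducing kernels are not available near the imaginary axis. We obtain necessity by testing on all derivatives of a polynomial at once. The argument works for every exponent, which we will need in Section~\ref{sec:exponent}.

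\begin{lemma}\label{lem:necessary}
Let $1\leq p<\infty$ and suppose that $\Cp$ is compact on $\HH^p$. For every $K>0$,
\[\lim_{\sigma\to0^+}\sup\Big\{\int|P^*(\chi^{c_0})|^pB_\sigma(\chi)\,dm(\chi):P\in\PP_{e^{K/\sigma}},\ \|P\|_p=1\Big\}=0.\]
\end{lemma}

\begin{proof}
Let $\sigma\to0$ along a sequence, with a polynomial $P$ chosen for each $\sigma$. Multiplying $P$ by $2^{-\lfloor1/\sigma\rfloor s}$ does not change $|P^*|$. After increasing $K$ by $1$, we may thus assume that each coefficient of $P$ is eventually $0$. By \eqref{eq:bernstein}, $\|\sigma^kP^{(k)}\|_p\leq K^k$, so $\sigma^kP^{(k)}$ is a null sequence for every $k\geq0$. Fix $L\geq1$ and set
\[G=\sum_{k=0}^\infty\frac{L^k}{k!}\big|\big(\Cp(\sigma^kP^{(k)})\big)^*\big|.\]
By compactness and dominated convergence, $\|G\|_{L^p(\Ti)}\to0$.

Split the integral \eqref{eq:B} according to the size of $z=\varphi_\chi(it)$. If $|z|>L\sigma$, then $|z+L\sigma|\leq2|z+\sigma|$. This part therefore contributes at most $4B_{L\sigma}(\chi)/L\leq4/L$. If $|z|\leq L\sigma$, we expand $P_{\chi^{c_0}}$ in a Taylor series at $z$ and evaluate at $0$. By \eqref{eq:boundary}, this gives $|P^*(\chi^{c_0})|\leq G(\chi e_t)$. Hence
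\[\int|P^*(\chi^{c_0})|^pB_\sigma\,dm\leq\frac4L+\frac{c_0}{\pi\sigma}\int_\RR\int G(\chi e_t)^p\,\mathbf 1_{\{|ic_0t+\psi^*(\chi e_t)|\leq L\sigma\}}\,dm(\chi)\,dt.\]
Replace $\chi e_t$ by $\chi$ and integrate in $t$ first. The last term is then at most $(2L/\pi)\|G\|_{L^p(\Ti)}^p$. Let $\sigma\to0$ and then $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:necessary} and \eqref{eq:poly} show that (i) implies (iii). By \eqref{eq:NB} and \eqref{eq:levels}, (iii) implies (ii).

Assume (ii), and put $\nu_\sigma(\chi)=c_0N_{\varphi_\chi}(\sigma)/\sigma\leq1$. Given $\eps>0$, \eqref{eq:levels} provides $\sigma_0>0$ such that $\capa_\sigma(\nu_\sigma)\leq\eps$ for $\sigma<\sigma_0$. In Lemma~\ref{lem:stanton}, apply this bound to the function $f'(\cdot+\sigma)$ when $\sigma<\sigma_0$, and use $\nu_\sigma\leq1$ otherwise. With $x=\sigma\log n$ we find that
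\begin{align}
\|\Cp f\|^2&\leq4\sum_{n=1}^\infty|a_n|^2\Big(\eps\int_0^\infty(x+x^3)e^{-2x}\,dx+\int_{\sigma_0\log n}^\infty xe^{-2x}\,dx\Big)\notag\\
&=\frac{5\eps}2\|f\|^2+\sum_{n=1}^\infty|a_n|^2\,\frac{1+2\sigma_0\log n}{n^{2\sigma_0}}.\label{eq:ess}
\end{align}
The last sum tends to $0$ along null sequences, so (i) follows.
\end{proof}

\begin{remark}
Since $B_\sigma\leq KB_{\sigma/K}$ for $K\geq1$, \eqref{eq:poly} shows that (iii) is a statement about one explicit sequence of finite matrices. Namely, the operator norms of
\[\Big(\int\big(\chi(k)\overline{\chi(n)}\big)^{c_0}B_{1/\log N}(\chi)\,dm(\chi)\Big)_{k,n\leq N}\]
should tend to $0$ as $N\to\infty$.
\end{remark}

Theorem~\ref{thm:finite} follows from Theorem~\ref{thm:main}, \eqref{eq:levels}, and the next lemma applied to $\nu_\sigma$.

\begin{lemma}\label{lem:cubes}
Let $\mathbb P$ be a set of $d$ primes, and let $0\leq u_\sigma\leq1$ be functions of $(\chi(\ell))_{\ell\in\mathbb P}$. Let $\alpha_\sigma$ be the supremum of the averages of $u_\sigma$ over $\sigma$-cubes. As $\sigma\to0^+$, $\capa_\sigma(u_\sigma)\to0$ if and only if $\alpha_\sigma\to0$.
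\end{lemma}

\begin{proof}
Put $n=\lfloor1/(c_0\sigma)\rfloor$ and $f(s)=n^{-d/2}\prod_{\ell\in\mathbb P}\sum_{k<n}\ell^{-ks}$. Then $\|f\|_{[\sigma]}\ll1$, and $|f^*(\chi^{c_0})|^2\gg\sigma^{-d}$ on the $\sigma$-cube centered at $1$. By translation invariance, $\alpha_\sigma\ll\capa_\sigma(u_\sigma)$.

Conversely, let $P\in\PP_{e^{K/\sigma}}$ with $K\geq1$ and $\|P\|=1$. The function $F(\chi)=P^*(\chi^{c_0})$ has degree at most $n=\lceil2c_0K/\sigma\rceil$ in each variable. Hence $F=V*F$, where $V$ is the product of the de la Vall\'ee Poussin kernels of order $n$ in the variables from $\mathbb P$. Since $|V(\theta)|\ll\prod_{\ell\in\mathbb P}n(1+n|\theta_\ell|)^{-2}$, we have $|F|^2\ll|V|*|F|^2$ and $|V|*u_\sigma\ll K^d\alpha_\sigma$. Thus $\int|F|^2u_\sigma\,dm\ll K^d\alpha_\sigma$, and \eqref{eq:poly} finishes the proof.
\end{proof}

\section{A coefficient criterion}\label{sec:matrix}
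In integrals over $\Ti$ we now write $|f|$ for $|f^*(\chi)|$. By the definition of $A_N$,
\begin{equation}\label{eq:Lambda}
\Lambda_N=\min\Big\{\int|P|^2\mre\psi_\chi(1/\log N)\,dm(\chi):P\in\PP_N,\ \|P\|=1\Big\}.
\end{equation}
To compare $\Lambda_N$ with the capacity, we must control $\mim\psi$. We do so with the multipliers
\[R_\tau(s)=\frac\sigma{\sigma+\psi(s+\sigma)-i\tau},\qquad\tau\in\RR.\]
Put $u(\chi)=\mre\psi_\chi(\sigma)$. The Schwarz--Pick lemma gives $\sigma|\psi_\chi'(\sigma)|\leq u(\chi)$. Hence $\sigma|R_\tau'|\leq|R_\tau|\leq1$ and $u|R_\tau|\leq\sigma$ on $\Ti$. In particular,
\begin{equation}\label{eq:mult}
\|gR_\tau\|_{[\sigma]}^2\leq3\int\big(|g|^2+\sigma^2|g'|^2\big)|R_\tau|^2\,dm.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Suppose that $\Lambda_N\log N\leq C$ for infinitely many $N$. For these $N$, let $\sigma=1/\log N$ and let $P$ attain the minimum in \eqref{eq:Lambda}. At each point of $\Ti$,
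\[\int_\RR|R_\tau|^2\,d\tau\leq\pi\sigma,\qquad\int_\RR|R_\tau|^4\,d\tau=\frac{\pi\sigma}2\Big(1+\frac u\sigma\Big)^{-3}.\]
By \eqref{eq:mult} and Jensen's inequality for the probability measure $|P|^2dm$,
\[\int_\RR\|PR_\tau\|_{[\sigma]}^2\,d\tau\leq6\pi\sigma,\qquad\int_\RR\|PR_\tau^2\|^2\,d\tau\geq\frac{\pi\sigma}{2(1+C)^3}.\]
So for some $\tau$, the function $h=PR_\tau$ satisfies $\|h\|_{[\sigma]}^2\ll\int|h|^2|R_\tau|^2\,dm$. The function $G=1/(\varphi_\chi+\sigma-i\tau)$ belongs to $H^2(\CC_0)$, because $\sigma|G|^2\leq\mre G$. The pointwise estimate in that space gives
\[B_\sigma(\chi e_\tau)=\frac\sigma\pi\int_\RR|G(it)|^2\,dt\geq4\sigma^2|G(\sigma)|^2\geq|R_\tau^*(\chi)|^2.\]
Thus $\capa_\sigma(B_\sigma)\gg1$ along a sequence, and $\Cp$ is not compact.

For the converse, suppose that $\Cp$ is not compact. By Theorem~\ref{thm:main} there is $\eps>0$ such that, for arbitrarily small $\sigma$, some $g$ with $\|g\|_{[\sigma]}=1$ satisfies
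\[\int_E|g|^2\,dm\geq\eps,\qquad E=\{\chi:N_{\varphi_\chi}(\sigma)>\eps\sigma\}.\]
Let $\chi\in E$. Every solution $x+it_0$ of $\varphi_\chi(s)=\sigma$ has $x\leq\sigma$. We claim that, for one such solution,
\begin{equation}\label{eq:near}
|\varphi_\chi(\sigma+it)|\ll\sigma\qquad\text{when }|t-t_0|\leq\sigma.
\end{equation}
This is clear if $\psi'$ is bounded. If $\varphi$ has valence at most $M$, then so has $\varphi_\chi$, by Hurwitz's theorem. Some solution then has $x\geq\eps\sigma/M$, and \eqref{eq:near} follows from the Schwarz--Pick lemma.

Put $g_\tau=g(\cdot+i\tau)$, and note that $R_\tau^*(\chi e_{-\tau})=\sigma/\varphi_\chi(\sigma-i\tau)$. The bound $B_\sigma\leq1$ for the symbol $s+\psi(s+\sigma)$ shows that $\int_\RR|R_\tau^*(\chi e_{-\tau})|^2\,d\tau\leq\pi\sigma$. By \eqref{eq:near}, $\int_\RR|R_\tau^*(\chi e_{-\tau})|^4\,d\tau\gg\sigma$ on $E$. Using \eqref{eq:mult} and the invariance of $m$, we get
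\[\int_\RR\|g_\tau R_\tau\|_{[\sigma]}^2\,d\tau\leq3\pi\sigma,\qquad\int_\RR\|g_\tau R_\tau^2\|^2\,d\tau\gg\sigma.\]
So for some $\tau$, the function $h=g_\tau R_\tau^2$ satisfies $\|g_\tau R_\tau\|_{[\sigma]}\ll\|h\|$. By \eqref{eq:mult} and $u|R_\tau|\leq\sigma$,
\[\sigma\|h'\|\ll\|h\|,\qquad\int|h|^2u\,dm\ll\sigma\|h\|^2.\]

It remains to truncate $h$. Fix a Schwartz function $\omega$ with $\mathbf 1_{[-1/2,1/2]}\leq\widehat\omega\leq\mathbf 1_{[-1,1]}$. Let $N=\lceil e^{K/\sigma}\rceil$ and
\[P(s)=\int_\RR h(s+it/\log N)\,\omega(t)\,dt\in\PP_N.\]
For a large fixed $K$ we have $\|P-h\|\leq2\|h'\|/\log N\leq\|h\|/2$. Harnack's inequality gives $\mre\psi_\chi(1/\log N)\ll(1+t^2)\,u(\chi e_{t/\log N})$. By the Cauchy--Schwarz inequality,
\[\int|P|^2\mre\psi_\chi(1/\log N)\,dm\ll\int|h|^2u\,dm\ll\sigma\|P\|^2.\]
Hence $\Lambda_N\log N\ll1$ for infinitely many $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zeta}]
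Here $\psi(s)=\sum n^{-\beta}(1-n^{-s})$ has bounded derivative, so $\psi_\chi(\sigma)=\psi^*(\chi)+O(\sigma)$. Let $\Omega(n)$ count prime factors with multiplicity. Since $|1-\chi(n)|^2\leq\Omega(n)^2\sum_{\ell\mid n}|1-\chi(\ell)|^2$, we have
\begin{equation}\label{eq:energy}
\mre\psi^*(\chi)=\frac12\sum_{n=1}^\infty\frac{|1-\chi(n)|^2}{n^\beta}\asymp\sum_\ell\frac{|1-\chi(\ell)|^2}{\ell^\beta}.
\end{equation}

Let $c_0=1$ and $\beta<2$. For $P\in\PP_N$ of norm $1$, put $\pi_\ell=\sum_{\ell\nmid n}|a_n|^2$. Then $\|(1-\ell^{-s})P\|^2\geq\pi_\ell$ and $\sum_\ell(1-\pi_\ell)\log\ell\leq\log N$. By Chebyshev's estimates, there is $x\asymp\log N$ with $\sum_{\ell\leq x}\log\ell\geq2\log N$. Thus $\sum_{\ell\leq x}\pi_\ell\geq\log N/\log x$, and
\[\Lambda_N\log N\geq c\,\frac{(\log N)^{2-\beta}}{\log\log N}-O(1)\to\infty.\]

Let $c_0=1$ and $\beta\geq2$. The polynomial $S_d(z)=\sum_{k=0}^d\sin\frac{\pi(k+1)}{d+2}z^k$ satisfies $\|(1-z)S_d\|\leq\pi\|S_d\|/(d+2)$ in $L^2(\mathbb T)$. Let $P$ be the normalization of $\prod_{\ell\leq x}S_{d_\ell}(\ell^{-s})$, where $d_\ell=\lfloor(x/\ell)^{2/3}\rfloor$. By Chebyshev's estimates, $\sum d_\ell\log\ell\ll x$, so $P\in\PP_N$ for a suitable $x\asymp\log N$. By \eqref{eq:energy},
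\[\Lambda_N\ll\frac1{\log N}+\sum_{\ell\leq x}\frac{(\ell/x)^{4/3}}{\ell^2}+\sum_{\ell>x}\frac1{\ell^2}\ll\frac1{\log N}.\]
Theorem~\ref{thm:matrix} settles both of these cases.

Let $c_0\geq2$. If $\varphi_\chi(x+it)=\sigma$, then $x\leq\sigma$ and $\mre\psi^*(\chi e_t)\ll\sigma$. Since $|\psi^*|^2\leq2\zeta(\beta)\mre\psi^*$, we also have $|t|\ll\sqrt\sigma$. Fix $J$. By \eqref{eq:energy}, for small $\sigma$ the set $\{N_{\varphi_\chi}(\sigma)>0\}$ is contained in the set $E$ on which $|\arg\chi(\ell)|<\pi/c_0$ for the first $J$ primes. Multiplying these $J$ coordinates by $c_0$th roots of unity produces $c_0^J$ disjoint translates of $E$ and leaves $\chi^{c_0}$ unchanged. Hence $\capa_\sigma(E)\leq c_0^{-J}$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Symbols with prescribed real part}\label{sec:prescribe}
The first lemma adapts a construction of Rudin \cite[Sec.~2.4]{Rudin69}. Saksman and Seip \cite{SS09} showed that the boundary behavior of a Dirichlet series on one line need not reflect its behavior on $\Ti$, and the same phenomenon underlies Corollary~\ref{cor:two}.

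\begin{lemma}\label{lem:rudin}
Let $v\colon\Ti\to[0,1]$ be upper semi-continuous. There is a Dirichlet series $\psi$, absolutely convergent in $\CC_0$, such that $\mre\psi\geq0$ in $\CC_0$ and $\mre\psi^*=v$ almost everywhere. If $v$ depends only on $\chi(2)$ and $\chi(3)$, then $\psi$ may be taken to be supported on $2$ and $3$.
\end{lemma}

\begin{proof}
Since $2-v\geq1$ is lower semi-continuous, we can write $2-v=\sum_{k\geq1}v_k$ with positive trigonometric polynomials $v_k$ in the same variables. Choose integers $M_k\geq2$, composed of the relevant primes, such that $\chi(M_k)v_k(\chi)=g_k^*(\chi)$ for a Dirichlet polynomial $g_k$ without constant term. After multiplying $M_k$ by a high power of $2$, we may assume that the moduli of the terms of $g_k(1/k)$ have sum at most $2^{-k}$. Then
\[\psi=2+\sum_{k=1}^\infty\psi_k,\qquad\psi_k(s)=\frac{2g_k(s)}{1-M_k^{-s}},\]
converges absolutely in $\CC_0$.

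Let $\lambda_k$ be the Haar measure of the subgroup $\{\chi(M_k)=1\}$. Let $\rho_\sigma$ be the image under $t\mapsto e_t$ of the probability measure $\sigma\,dt/(\pi(\sigma^2+t^2))$. Comparing Fourier coefficients, we see that $\chi\mapsto\mre(\psi_k)_\chi(\sigma)$ is the convolution of $\rho_\sigma$ with $v_k\,d\lambda_k-v_k\,dm$, and that $\int v_k\,d\lambda_k=\int v_k\,dm$. Hence $\mre\psi_\chi(\sigma)$ is the convolution of $\rho_\sigma$ with the positive measure $v\,dm+\sum v_k\,d\lambda_k$, so $\mre\psi\geq0$. Since $\mre\psi_k^*=-v_k$ almost everywhere, Fatou's lemma gives
\[\int\Big|\mre\psi^*-2+\sum_{k\leq n}v_k\Big|\,dm\leq2\sum_{k>n}\int v_k\,dm.\]
Let $n\to\infty$.
\end{proof}

\begin{lemma}\label{lem:segments}
There is $R=R(\varphi)$ with the following property. If an open set $U$ is a union of segments, and $\mre\psi^*\leq\sigma\leq1$ almost everywhere on $U$, then
\[\mathbf 1_U(\chi)\leq8\int_{-R}^RB_\sigma(\chi e_\tau)\,d\tau\qquad\text{for almost every }\chi.\]
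\end{lemma}

\begin{proof}
For almost every $\chi\in U$ there is an interval $I\subset[-2,2]$ of length $2$ on which $\mre\psi_\chi(it)\leq\sigma$ almost everywhere. The harmonic function $\sqrt2\mre\psi_\chi^{1/2}$ majorizes $|\psi_\chi|^{1/2}$, and its value at $1$ is bounded uniformly in $\chi$. Hence $\int_I|\psi_\chi(it)|^{1/2}\,dt\leq C$, and $|\psi_\chi(it)|\leq C^2$ on a subset of $I$ of measure at least $1$. Let $R=C^2+3$. For $t$ in this subset, the $\tau$ with $|c_0\tau-\mim\varphi_\chi(it)|\leq\sigma$ lie in $[-R,R]$. Therefore
\[\frac{c_0\sigma}\pi\int_{-R}^R\frac{d\tau}{|\varphi_\chi(it)+\sigma-ic_0\tau|^2}\geq\frac2{5\pi}>\frac18.\]
Integrate in $t$ and use \eqref{eq:flow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Lemma~\ref{lem:rudin} provides the symbol. Put $U_\sigma=\{v<\sigma\}$. Lemma~\ref{lem:segments} gives $\capa_\sigma(U_\sigma)\leq16R\capa_\sigma(B_\sigma)$, which proves necessity.

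Conversely, let $L,T\geq1$. If $\chi e_t\in U_{L\sigma}$ for some $|t|\leq T$, then $\chi e_j\in U_{L\sigma}$ for some integer $|j|\leq T+2$. If there is no such $t$, Lemma~\ref{lem:clark} gives $B_\sigma(\chi)\leq1/L+C/T$, apart from a null set of $\chi$. By \eqref{eq:scale},
\[\capa_\sigma(B_\sigma)\leq\frac1L+\frac CT+(2T+5)L^2\capa_{L\sigma}(U_{L\sigma}).\]
Let $\sigma\to0$ and then $L,T\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Apply Lemma~\ref{lem:rudin} and Theorem~\ref{thm:universal} to
\[v(\chi)=\min\Big\{1,\ \min_{|t|\leq1}\big(|\chi(2)-2^{-it}|+|\chi(3)-3^{-it}|\big)^{1/2}\Big\}.\]
In $\mathbb T^2$, the set $\{v<\sigma\}$ lies within distance $O(\sigma^2)$ of a fixed line segment. Its relative measure in any $\sigma$-cube is thus $O(\sigma)$. By Lemma~\ref{lem:cubes} its capacity tends to $0$, so $\Cp$ is compact.

Suppose that \eqref{eq:shapiro} holds. By \eqref{eq:flow} and lower semi-continuity, it holds for $\varphi_\chi$ uniformly in $\chi$. The Littlewood--Paley formula in $H^2(\CC_0)$ and a change of variables give
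\[B_\sigma(\chi)=\frac{4c_0\sigma}\pi\int_{\CC_0}\frac{N_{\varphi_\chi}(w)}{|w+\sigma|^4}\,dA(w).\]
Since $N_{\varphi_\chi}(w)\leq\mre w$, it follows that $B_\sigma\to0$ uniformly. This contradicts Lemma~\ref{lem:segments}, because each $\{v<\sigma\}$ is open and non-empty.
\end{proof}

\section{Dependence on the exponent}\label{sec:exponent}
If $k=q/p$ is an integer and $(f_j)$ is null in $\HH^q$, then $(f_j^k)$ is null in $\HH^p$ and $\|\Cp f_j\|_q^q=\|\Cp(f_j^k)\|_p^p$. This proves the first part of Theorem~\ref{thm:exponent}.

From now on, $q/p$ is not an integer. The idea is that $|z|^q$ cannot be imitated by averages of $p$th powers of analytic functions, since these vanish to integer order. A tensor power amplifies the discrepancy. Let $d\gamma=\pi^{-1}e^{-|z|^2}dA(z)$.

\begin{lemma}\label{lem:weight}
There is a continuous radial function $w\colon\CC\to(0,\infty)$, equal to $1$ outside a compact set, such that $\int|z|^q\log w\,d\gamma>0$ and $\int w|Q|^p\,d\gamma\leq\int|Q|^p\,d\gamma$ for all analytic polynomials $Q$.
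\end{lemma}

\begin{proof}
Let $k=\lfloor q/p\rfloor$, and let $M(r)$ be the mean of $|Q|^p$ on $|z|=r$. Take $0<r_0<r_1\leq1/2$. Apply Cauchy's estimates at radius $r_0$ to the coefficients of order at most $k$, and at radius $1$ to the others. This gives
\[M(r_1)\leq aM(r_0)+bM(1),\qquad a=C(r_1/r_0)^{kp},\quad b=Cr_1^{(k+1)p},\]
with $C=C(p,k)$. Since $kp<q<(k+1)p$, we can choose first $r_1$ and then $r_0$ so that $r_1^q>ar_0^q+b$.

Define $h$ by $h\,d\gamma=\kappa_1-a\kappa_0-b\kappa_2$, where the $\kappa_j$ are radial probability measures with continuous densities. We take $\kappa_1$ supported just inside $|z|=r_1$, and $\kappa_0$ and $\kappa_2$ just outside $|z|=r_0$ and $|z|=1$, respectively. Then $\int h|z|^q\,d\gamma>0$, while $\int h|Q|^p\,d\gamma\leq0$ because $M$ is non-decreasing. Take $w=1+\lambda h$ with $\lambda>0$ small.
\end{proof}

We transfer this inequality to the torus by an integration by parts of the kind used in Stein's method \cite{Stein86}. Write $Z=(z_1+\dots+z_n)/\sqrt n$, and let $\mathbb E$ denote integration over $\mathbb T^n$.

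\begin{lemma}\label{lem:block}
Let $\eta>0$. For all sufficiently large $n$ and all analytic polynomials $F$ in $n$ variables,
\[\mathbb E\,w(Z)|F(e^{-\eta}z)|^p\leq(1+\eta)\,\mathbb E|F|^p.\]
\end{lemma}

\begin{proof}
Each homogeneous part of $F$ has $L^p$-norm at most $\|F\|_p$. So $F(e^{-\eta}z)$ has norm at most $\|F\|_p$ and lies within $\|F\|_p\sum_{j>k}e^{-\eta j}$ of a polynomial of degree at most $k$. As $w$ is bounded, it suffices to fix $k\geq1$ and prove that $\limsup_n\mathbb E\,w(Z)|F|^p\leq1$ whenever $F=F_n$ has degree at most $k$ and $\|F\|_p=1$. On such polynomials any two $L^r$-norms, $1\leq r<\infty$, are equivalent with constants independent of $n$, by hypercontractivity (see \cite{Bayart02}).

Let $D=n^{-1/2}\sum_i\partial_i$. Then $DZ=1$ and $\|DF\|_2^2\leq\sum_i\|\partial_iF\|_2^2\leq k^2\|F\|_2^2$. Put
\[G_a=\sum_{b\geq0}\frac{(-Z)^b}{a!\,b!}D^{a+b}F,\qquad\text{so that}\qquad F=\sum_{a=0}^kZ^aG_a,\quad DG_a=0.\]
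The vector $X=(Z,G_0,\dots,G_k)$ has degree at most $k$, and each of its moments is bounded in $n$. Let $X^i$ be obtained from $X$ by setting $z_i=0$. By Parseval's formula, the numbers $\eps_i=\|X-X^i\|_2^2+\|\partial_iX\|_2^2$ have bounded sum.

Let $\Phi$ be a smooth function on $\CC^{k+2}$ which is bounded together with its first two derivatives, and let $\partial\Phi$ denote its holomorphic gradient. Expand $\Phi$ at $X^i$ and integrate in $z_i$. The constant and anti-holomorphic terms drop out, leaving
\[\mathbb E\,\bar z_i\Phi(X)=\mathbb E\,\partial\Phi(X^i)\cdot\partial_iX+O(\eps_i)=\mathbb E\,\partial\Phi(X)\cdot\partial_iX+O(\eps_i).\]
Sum over $i$ and divide by $\sqrt n$. Since $DX=(1,0,\dots,0)$,
\[\mathbb E\,\bar Z\Phi(X)=\mathbb E\,\frac{\partial\Phi}{\partial Z}(X)+O(n^{-1/2}).\]
Pass to a subsequence along which the $\limsup$ is attained and $X$ converges in distribution, to $(Y,\Gamma)$ say. The identity then holds for $(Y,\Gamma)$ without error term. Apply it to $\Phi=e^{i\mre(\bar\xi Y)}\Phi_0(\Gamma)$ and to $\overline\Phi$. The function $y(\xi)=\mathbb E\Phi$ then satisfies $\partial_\xi y=-\bar\xi y/4$ and $\partial_{\bar\xi}y=-\xi y/4$, so $y(\xi)=e^{-|\xi|^2/4}y(0)$. Thus $Y$ has law $\gamma$ and is independent of $\Gamma$. By uniform integrability and Lemma~\ref{lem:weight},
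\[\lim\mathbb E\,w(Z)|F|^p=\mathbb E\,w(Y)\Big|\sum_aY^a\Gamma_a\Big|^p\leq\mathbb E\Big|\sum_aY^a\Gamma_a\Big|^p=1.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:sets}
For $0<\eps<1$ there are $\sigma\in(0,\eps)$, an open set $V\subset\Ti$, and $P\in\PP_{e^{2/\sigma}}$ with $\|P\|_q=1$, such that $\int_V|P|^q\,dm\geq1/2$ and
\[\int_W|f_\chi(\sigma/2)|^p\,dm(\chi)\leq\eps\|f\|_p^p,\qquad W=\bigcup_{|t|\leq2/\eps}Ve_t,\]
for all Dirichlet polynomials $f$.
\end{lemma}

\begin{proof}
Let $3\delta>0$ be the mean of $\log w$ for the probability measure proportional to $|z|^qd\gamma$. By \eqref{eq:trunc} there is $K=K(\eps,p)$ such that, for all $\sigma$ and $f$,
\[f(\cdot+\sigma/2)=Q+h,\qquad Q\in\PP_{e^{K/\sigma}},\quad\|Q\|_p\leq2\|f\|_p,\quad\|h\|_p\leq\tfrac12\eps^{1/p}\|f\|_p.\]
Put $\eta=\delta/(2+2Kp)$. By the central limit theorem, we can fix $n$ so large that Lemma~\ref{lem:block} applies and $\mathbb E|Z|^q\log w(Z)>\frac52\delta\,\mathbb E|Z|^q$.

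Let $J$ be large and then $\theta>0$ small. By the prime number theorem, for large $x$ there are $J$ disjoint blocks of $n$ primes in $[x,(1+\theta)x]$. Let $Z_j$ be the sum of $\chi(\ell)/\sqrt n$ over the $j$th block, and set
\[H=\frac1J\sum_{j=1}^J\log w(Z_j),\qquad V=\{H>2\delta\},\qquad\sigma=\frac1{J\log x}.\]
Let $P^*$ be the multiple of $Z_1\cdots Z_J$ with $\|P\|_q=1$. Then $P\in\PP_{e^{2/\sigma}}$. The $Z_j$ are independent and identically distributed under $|P|^qdm$, so $\int_V|P|^q\,dm\geq1/2$ for large $J$. Since $Z_j(\chi e_t)=x^{-it}Z_j(\chi)+O(\sqrt n\,\theta|t|)$ and $\log w$ is radial and uniformly continuous, we have $H>\delta$ on $W$ if $\theta$ is small.

Let $\widetilde Q$ be obtained from $Q$ by multiplying each variable in the blocks by $e^\eta$. Contracting variables does not increase the norm, so \eqref{eq:bernstein} gives
\[\|\widetilde Q\|_p\leq\|Q(\cdot-\eta/\log x)\|_p\leq e^{K\eta J}\|Q\|_p.\]
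Applying Lemma~\ref{lem:block} to one block at a time, we obtain
\[\int_W|Q|^p\,dm\leq e^{-\delta J}\int|Q|^p\prod_{j=1}^Jw(Z_j)\,dm\leq e^{-\delta J}(1+\eta)^J\|\widetilde Q\|_p^p\leq e^{-\delta J/2}\|Q\|_p^p.\]
For large $J$ this is at most $2^{-p}\eps\|f\|_p^p$, and the triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Let $\sigma_k,V_k,W_k,P_k$ be given by Lemma~\ref{lem:sets} with $\eps=2^{-k}$, and let $U_k=\bigcup_{|t|\leq1}V_ke_t$. The function
\[v(\chi)=\inf\big(\{1\}\cup\{\sigma_k:\chi\in U_k\}\big)\]
is upper semi-continuous. Let $\varphi(s)=s+\psi(s)$, with $\psi$ from Lemma~\ref{lem:rudin}. By Lemma~\ref{lem:segments},
\[\frac12\leq8\int_{-R}^R\int|P_k^*(\chi e_{-\tau})|^qB_{\sigma_k}(\chi)\,dm(\chi)\,d\tau.\]
By Lemma~\ref{lem:necessary}, $\Cp$ is not compact on $\HH^q$.

Let $f$ be a Dirichlet polynomial. For $\mre z\geq\sigma$, subharmonicity in $\CC_{\sigma/2}$ and a comparison of Poisson kernels give
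\[|f_\chi(z)|^p\leq\frac3\pi\int_\RR|f_\chi(\sigma/2-it)|^p\mre\frac1{z+\sigma/2+it}\,dt.\]
Take $z=\psi^*(\chi)$, integrate over a set $A$ on which $v\geq\sigma$, and replace $\chi$ by $\chi e_t$. The result is
\begin{equation}\label{eq:upper}
\int_A|\Cp f|^p\,dm\leq3\int|f_\chi(\sigma/2)|^p\,\mu_{\chi,\sigma/2}\{t:\chi e_t\in A\}\,dm(\chi).
\end{equation}
Let $A_k=\{\chi\in U_k:v(\chi)=\sigma_k\}$. If $\chi\notin W_k$, then $\chi e_t\notin A_k$ for $|t|\leq2^k$. By \eqref{eq:upper} and Lemmas~\ref{lem:clark} and \ref{lem:sets},
\[\int_{A_k}|\Cp f|^p\,dm\ll2^{-k}\|f\|_p^p.\]
Taking $f=1$ in Lemma~\ref{lem:sets} shows that $m(U_k)\leq2^{-k}$. Hence almost every $\chi$ lies in only finitely many $U_k$. Outside $\bigcup_{k>n}A_k$ we therefore have $v\geq\sigma_*=\min_{k\leq n}\sigma_k$ almost everywhere. Using \eqref{eq:upper} once more,
\[\|\Cp f\|_p^p\leq3\|f(\cdot+\sigma_*/2)\|_p^p+C2^{-n}\|f\|_p^p.\]
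This extends to all $f\in\HH^p$. The first term tends to $0$ along null sequences and $n$ is arbitrary, so $\Cp$ is compact on $\HH^p$.
\end{proof}

\section{Concluding remarks and further work}\label{sec:further}

\subsection{Compactness on $\HH^p$}
Lemma~\ref{lem:necessary} gives a necessary condition for every $1\leq p<\infty$. Our proof of its sufficiency uses orthogonality and is confined to $p=2$.

\begin{problem}
Does the conclusion of Lemma~\ref{lem:necessary} imply compactness on $\HH^p$ when $p\neq2$?
\end{problem}

\subsection{The essential norm}
Inequalities \eqref{eq:ess} and \eqref{eq:NB} show that the essential norm on $\HH^2$ satisfies
\[\|\Cp\|_{\mathrm e}^2\leq\frac52\limsup_{\sigma\to0^+}\capa_\sigma(B_\sigma).\]
The two sides vanish together by Theorem~\ref{thm:main}, but we have not shown that they are comparable.

\begin{problem}
Find a formula for $\|\Cp\|_{\mathrm e}$ when $\varphi\in\GG$.
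\end{problem}

\end{document}
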